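\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

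\begin{document}

\title[Decay rates of a universal example]{An elementary proof of the decay rates of a universal port-Hamiltonian example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arora, Schwenninger, Vukusic and Waurick showed that a pair of transport equations, coupled at the boundary, exhibits essentially every semi-uniform decay rate slower than $t^{-1/2}$. We give a short proof of their decay and optimality theorems that uses neither resolvent estimates nor Tauberian theorems. The upper bounds come from the energy identity and Plancherel's theorem, and the lower bounds from one explicit initial value. The argument also closes the logarithmic gap between the two bounds for a general prescribed rate.
\end{abstract}

\maketitle

\section{Introduction}

Many dissipative evolution equations lose their energy without doing so exponentially fast. If such an equation is governed by a semigroup $\calT$ with invertible generator $-\calA$, the decay of its classical solutions is measured by $\norm{\calT(t)\calA^{-1}}$, and $\calT$ is \emph{semi-uniformly stable} when this norm tends to zero. Since the work of Batty--Duyckaerts \cite{BD}, Borichev--Tomilov \cite{BT} and Rozendaal--Seifert--Stahn \cite{RSS}, the usual way to find the rate is to estimate the resolvent on the imaginary axis and then apply a quantified Tauberian theorem.

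Arora, Schwenninger, Vukusic and Waurick \cite{ASVW} took this route for \emph{port-Hamiltonian systems} on an interval. Their main results \cite[Theorems~3.2 and~3.3]{ASVW} concern a system with one parameter $\alpha>0$, whose decay rate can be prescribed almost at will through the Diophantine properties of $\alpha$. They compare the resolvent with the inverse of a boundary matrix, bound the determinant of that matrix from both sides, and return to the semigroup by the abstract results of \cite{BD,RSS,CPSST}.

In this article we ask whether these rates can be read off from the equation itself. They can, because the boundary value $y$ of a solution satisfies
\[
  2y(t)+y(t-1)+y(t-\alpha)=0,
\]
and the energy decreases at the rate $|y(t)+y(t-1)|^2+|y(t)+y(t-\alpha)|^2$. A solution that loses little energy is thus nearly antiperiodic under the shifts by $1$ and by $\alpha$. By Plancherel's theorem, it must concentrate at frequencies $\pi\xi$ for which $\xi$ and $\alpha\xi$ are both near odd integers. This leads to one inequality between the norms at times $t$ and $4t$, from which all upper bounds follow. The lower bounds are obtained by starting the system at such a frequency. Apart from textbook analysis and the basic properties of continued fractions, everything is proved below.

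The ingredients have a history. Decay rates were derived from energy identities and weakened observability estimates in \cite{Russell,AT}; see \cite{JTZ,AJ,VZ} for strings and networks under Diophantine conditions, and \cite{AmTr} for a recent abstract result. These works are the closest to ours in method, although we need no auxiliary conservative system. The splitting into low and high frequencies is Nash's \cite{Nash}, and it produces an analogue of the weak Poincar\'e inequalities of \cite{RW}. Plancherel's theorem is applied after a cut-off in time in \cite{BZ}. From \cite{ASVW} we take the role of odd/odd approximations, the frequency used in Section~\ref{sec:lower}, and the use of even partial quotients in Section~\ref{sec:arith}. Our contribution is to combine these ideas into a direct proof, and to choose $\alpha$ so that irregular rates need no separate treatment.

Monotonicity is always meant in the non-strict sense. For an increasing, unbounded $\gamma\colon(0,\infty)\to(0,\infty)$ and large $t$, we put
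\[
  \gamma^{-1}(t)\coloneqq\sup\{s>0:\gamma(s)\le t\}.
\]
Such a $\gamma$ has \emph{positive increase} if there are $\beta,\kappa,s_0>0$ with $\gamma(\lambda s)\ge\kappa\lambda^\beta\gamma(s)$ for all $\lambda\ge1$ and $s\ge s_0$. The positive constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on the system and on the given rate functions. All spaces are complex; complexifying a real Hilbert space does not change operator norms.

\subsection*{Organisation of the article}

Section~\ref{sec:ph} fixes the setting and gives a short proof of the resolvent characterisation \cite[Theorem~2.3]{ASVW}, on which the later sections do not depend. In Section~\ref{sec:example} we state the main theorems and deduce them from three propositions. These are proved in Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:arith}. Appendix~\ref{app:cf} lists the facts on continued fractions that we use.

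\section{Port-Hamiltonian operators and their resolvents}\label{sec:ph}

Let $\calH\colon[a,b]\to\R^{d\times d}$ be measurable, symmetric, bounded and uniformly positive definite. Let $P_0\in\R^{d\times d}$ be skew-symmetric, $P_1\in\R^{d\times d}$ symmetric and invertible, and $W\in\R^{d\times 2d}$ of rank $d$. We equip $L^2([a,b];\bbC^d)$ with the norm $\norm{\calH^{1/2}u}_{L^2}$ and consider
\[
  \calA u=P_1(\calH u)'+P_0\calH u,\qquad
  \dom\calA=\left\{u:\calH u\in H^1,\
  W\begin{bmatrix}(\calH u)(b)\\(\calH u)(a)\end{bmatrix}=0\right\}.
\]
For $t\in\R$, the fundamental matrix $\Phi_t$ and the boundary matrix $T_t$ are given by
\[
  P_1\Phi_t'+(\ii t\calH^{-1}+P_0)\Phi_t=0,\qquad \Phi_t(a)=I,\qquad
  T_t\coloneqq W\begin{bmatrix}\Phi_t(b)\\ I\end{bmatrix}.
\]
Taking suprema over $|t|\le\eta$ in the next statement gives \cite[Theorem~2.3]{ASVW}.

\begin{theorem}\label{thm:resolvent}
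Suppose that $\ii\R\subseteq\rho(\calA)$ and $\sup_{t\in\R}\norm{\Phi_t}_\infty<\infty$. Then every $T_t$ is invertible, and $\norm{(\ii t+\calA)^{-1}}\asymp\norm{T_t^{-1}}$ for $t\in\R$.
\end{theorem}

\begin{proof}
As $\ii t\calH^{-1}+P_0$ is skew-Hermitian, $(\Phi_t^*P_1\Phi_t)'=0$. Hence $\Phi_t^{-1}=P_1^{-1}\Phi_t^*P_1$ is uniformly bounded too (cf.\ \cite[Lemma~3.2]{TW}). Put
\[
  B_t=\begin{bmatrix}X_t&Y_t\end{bmatrix}\coloneqq W\diag(\Phi_t(b),I),
  \qquad\text{so that } T_t=X_t+Y_t.
\]
If $\calH u=\Phi_tz$, then $(\ii t+\calA)u=P_1\Phi_tz'$, and the boundary condition becomes $X_tz(b)+Y_tz(a)=0$. A constant $z\in\ker T_t$ thus gives $u\in\ker(\ii t+\calA)$, so $T_t$ is invertible.

For $d\times d$ matrices $X,Y$, define an operator on $L^2([a,b];\bbC^d)$ by
\[
  \big(G(\begin{bmatrix}X&Y\end{bmatrix})h\big)(x)\coloneqq
  Y\int_a^xh(s)\dx s-X\int_x^bh(s)\dx s.
\]
The boundary condition says that $T_tz=G(B_t)z'$. Therefore
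\[
  (\ii t+\calA)^{-1}=\calH^{-1}\Phi_t\,G(T_t^{-1}B_t)\,\Phi_t^{-1}P_1^{-1}.
\]
The map $G$ is linear and injective, so $\norm{G(\cdot)}$ is a norm on the finite-dimensional space $\bbC^{d\times2d}$. Hence $\norm{(\ii t+\calA)^{-1}}\asymp\norm{T_t^{-1}B_t}$. This is comparable to $\norm{T_t^{-1}}$, because $B_t$ and its right inverse $\diag(\Phi_t(b)^{-1},I)W^*(WW^*)^{-1}$ are uniformly bounded.
\end{proof}

\section{The universal example and its decay rates}\label{sec:example}

For $\alpha>0$, the example of \cite{ASVW} is given by $[a,b]=[0,1]$ and
\[
  \calH=\diag(1,\alpha^{-1}),\qquad P_1=I,\qquad P_0=0,\qquad
  W=\begin{bmatrix}1/2&1/2&1&0\\ 1/2&1/2&0&1\end{bmatrix}.
\]
The substitution $w_1(x)=u_1(x)$, $w_2(x)=\alpha^{-1}u_2(x/\alpha)$ maps the state space unitarily onto $L^2(0,1)\oplus L^2(0,\alpha)$. In these coordinates, $\calA w=w'$, and $\dom\calA$ consists of the pairs of $H^1$-functions with
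\begin{equation}\label{eq:bc}
  w_1(0)=w_2(0)=-\tfrac12\big(w_1(1)+w_2(\alpha)\big).
\end{equation}
Given $w'$, these conditions determine both constants of integration, so $\calA$ is boundedly invertible. Moreover, $2\operatorname{Re}\langle\calA w,w\rangle=\frac12|w_1(1)-w_2(\alpha)|^2\ge0$. By the Lumer--Phillips theorem, $-\calA$ generates a contraction semigroup $\calT^\alpha$. We study the decreasing function
\[
  N(t)\coloneqq\norm{\calT^\alpha(t)\calA^{-1}}\qquad(t\ge0).
\]
As usual, $\alpha$ is \emph{badly approximable} if $|q\alpha-p|\gtrsim1/q$ for all $p\in\Z$ and $q\in\N$.

\begin{theorem}\label{thm:decay}
The function $N$ obeys the following estimates.
\begin{enumerate}[\upshape(a)]
\item For almost every $\alpha>0$ and every $\eps>0$, we have $N(t)\lesssim t^{-1/2}(\log t)^{1+\eps}$ for large $t$.
\item For badly approximable $\alpha>0$, we have $N(t)\asymp t^{-1/2}$ for large $t$.
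\item Let $\gamma\colon(0,\infty)\to(0,\infty)$ be increasing with $\gamma(s)/s^2\to\infty$ as $s\to\infty$. Then there is an irrational $\alpha>0$ for which
\[
  0<\limsup_{t\to\infty}\gamma^{-1}(t)N(t)<\infty.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:optimal}
These rates are optimal in the following sense.
\begin{enumerate}[\upshape(a)]
\item For every irrational $\alpha>0$, we have $\limsup_{t\to\infty}\sqrt t\,N(t)>0$.
\item Let $\gamma\colon(0,\infty)\to(0,\infty)$ be increasing and unbounded. Then there is an irrational $\alpha>0$ such that
\[
  \limsup_{t\to\infty}\gamma^{-1}(ct)N(t)>0
\]
for $c=1$, and for every $c>0$ if $\gamma$ has positive increase. If $\gamma(s)/s^2\to\infty$, the same $\alpha$ serves here and in Theorem~\ref{thm:decay}(c).
\end{enumerate}
\end{theorem}

\begin{remark}
The two theorems contain \cite[Theorems~3.2 and~3.3]{ASVW}. There, the bound $N(t)\lesssim1/\gamma^{-1}(t)$ in Theorem~\ref{thm:decay}(c) is stated for continuous $\gamma$ of positive increase. For general $\gamma$ it is replaced by $N(t)\lesssim1/\gamma_{\log}^{-1}(t/C)$, where
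\[
  \gamma_{\log}(s)=\gamma(s)\big(\log(1+\gamma(s))+\log(1+s)\big).
\]
Our bound implies this one with $C=1$, since $\gamma\le\gamma_{\log}$ on $[2,\infty)$.
\end{remark}

All the analysis is contained in the next two propositions.

\begin{proposition}\label{prop:upper}
Let $g\colon[1,\infty)\to(0,\infty)$ be increasing, and let $\alpha>0$ satisfy
\begin{equation}\label{eq:dio}
  |q\alpha-p|\gtrsim\frac1{q\,g(q)}\qquad\text{for all odd $p,q$ with $q\ge1$}.
\end{equation}
Then $N(t)\lesssim1/s$ whenever $s\ge1$ and $t\ge s^2g(s)^2$.
\end{proposition}

\begin{proposition}\label{prop:lower}
Let $\alpha>0$. Then $N(t)\gtrsim1/q$ for all $t\ge1$ and all odd $p,q$ with $q\ge1$ and $20\,t\,|q\alpha-p|^2\le\sqrt\alpha$.
\end{proposition}

The third proposition supplies the arithmetic. Here and below, $p_n/q_n$ denotes the $n$-th convergent of $\alpha$; see Appendix~\ref{app:cf}.

\begin{proposition}\label{prop:arith}
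\leavevmode
\begin{enumerate}[\upshape(a)]
\item For every irrational $\alpha>0$ and every $n\ge0$, there are odd $p,q$ with $1\le q<2q_n$ and $|q\alpha-p|\le3/q_n$.
\item Let $\gamma$ be as in Theorem~\ref{thm:decay}(c). Then
\[
  g(s)\coloneqq\inf_{r\ge s}\frac{\sqrt{\gamma(r)}}{r}\qquad(s\ge1)
\]
is positive and increasing. There is an irrational $\alpha>1$ that satisfies \eqref{eq:dio} and admits, for arbitrarily large $s$, odd $p,q$ with
\[
  1\le q\le9s\qquad\text{and}\qquad 25\,\gamma(s)\,|q\alpha-p|^2\le1.
\]
\end{enumerate}
\end{proposition}

Granting the propositions for the moment, we derive the theorems.

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
(a) It suffices to treat one $\eps>0$, since we may then let $\eps$ run through a null sequence. Put $g(s)=(\log 2s)^{1+\eps}$. In an interval of length one, the numbers $\alpha$ with $\dist(q\alpha,\Z)<1/(qg(q))$ form a set of measure at most $2/(qg(q))$. This is summable over $q\in\N$, so by the Borel--Cantelli lemma almost every irrational $\alpha$ satisfies \eqref{eq:dio}. For large $t$, the number $s=t^{1/2}(\log t)^{-1-\eps}$ satisfies $2\le2s\le t$, and hence $s^2g(s)^2\le t$. Now apply Proposition~\ref{prop:upper}.

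(b) The upper bound is Proposition~\ref{prop:upper} with $g=1$. For \emph{any} irrational $\alpha$, Propositions~\ref{prop:lower} and~\ref{prop:arith}(a) give, for large $n$,
\begin{equation}\label{eq:taun}
  N(\tau_n)\gtrsim q_n^{-1}\asymp\tau_n^{-1/2},
  \qquad\text{where }\tau_n\coloneqq\sqrt\alpha\,q_n^2/180.
\end{equation}
If $\alpha$ is badly approximable, then $1/q_n\lesssim|q_n\alpha-p_n|<1/q_{n+1}$, so $\tau_{n+1}\lesssim\tau_n$. For $\tau_n\le t\le\tau_{n+1}$ we obtain $N(t)\ge N(\tau_{n+1})\gtrsim t^{-1/2}$.

(c) Take $g$ and $\alpha$ from Proposition~\ref{prop:arith}(b). If $s\ge1$ and $\gamma(s)\le t$, then $s^2g(s)^2\le t$, so $sN(t)\lesssim1$ by Proposition~\ref{prop:upper}. The supremum over these $s$ gives $\gamma^{-1}(t)N(t)\lesssim1$ for large $t$. On the other hand, Proposition~\ref{prop:lower} with $t=\gamma(s)$ shows that
\begin{equation}\label{eq:touch}
  N(\gamma(s))\gtrsim1/s\qquad\text{for $s$ in an unbounded set}.
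\end{equation}
Since $\gamma^{-1}(\gamma(s))\ge s$, the upper limit is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Part (a) follows from \eqref{eq:taun}. For (b), put $\tilde\gamma=\gamma$ if $\gamma(s)/s^2\to\infty$, and $\tilde\gamma(s)=\gamma(s)+s^3$ otherwise. Let $\alpha$ be the number chosen for $\tilde\gamma$ in the previous proof. By \eqref{eq:touch}, there are arbitrarily large $s$ such that $N(t)\gtrsim1/s$ at $t=\tilde\gamma(s)$. As $\gamma(s)\le t$, we have $\gamma^{-1}(t)\ge s$, which settles the case $c=1$. If $\gamma$ has positive increase and $c>0$, choose $\lambda\ge1$ with $\gamma(s/\lambda)\le c\gamma(s)$ for all large $s$. Then $\gamma^{-1}(ct)\ge s/\lambda$, and the claim follows again.
\end{proof}

\section{Proof of Proposition~\ref{prop:upper}}\label{sec:upper}

Throughout this section, $\alpha$ and $g$ are as in Proposition~\ref{prop:upper}, and $\Lambda\coloneqq\max\{1,\alpha\}$. Condition \eqref{eq:dio} enters only through the following inequality of Nash type.

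\begin{lemma}\label{lem:nash}
For all $f\in H^1(\R)$ and $Q\in\N$,
\[
  \norm f_2^2\lesssim Q^2g(Q)^2\big(\norm{f+f(\cdot-1)}_2^2+\norm{f+f(\cdot-\alpha)}_2^2\big)
  +Q^{-2}\norm{f'}_2^2.
\]
\end{lemma}

\begin{proof}
Given $\xi\in[0,Q]$, choose odd integers $q\in[1,Q]$ and $p$ with $|\xi-q|\le1$ and $|\alpha\xi-p|\le1$. Since $|1-\e^{\ii\pi x}|\ge2|x|$ for $|x|\le1$, we have
\[
  \frac1{Qg(Q)}\lesssim|q\alpha-p|\le\alpha|\xi-q|+|\alpha\xi-p|
  \lesssim|1+\e^{-\ii\pi\xi}|+|1+\e^{-\ii\pi\alpha\xi}|.
\]
The right-hand side is even in $\xi$, and $Q^{-2}\xi^2\ge1$ for $|\xi|\ge Q$. Hence
\[
  1\lesssim Q^2g(Q)^2\big(|1+\e^{-\ii\pi\xi}|^2+|1+\e^{-\ii\pi\alpha\xi}|^2\big)+Q^{-2}\xi^2
  \qquad(\xi\in\R).
\]
Multiply by $|\hat f(\pi\xi)|^2$, where $\hat f(\omega)=\int f(s)\e^{-\ii\omega s}\dx s$, integrate, and use Plancherel's theorem.
\end{proof}

We apply this to a cut-off of the boundary value of a solution.

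\begin{lemma}\label{lem:step}
There is $C>0$ such that, for all $t\ge2\Lambda$ and $Q\in\N$,
\[
  N(4t)\le C\left(\frac{Qg(Q)}{\sqrt t}N(t)+\frac1Q\right).
\]
\end{lemma}

\begin{proof}
Let $w^0\in\dom\calA$ with $\norm{\calA w^0}\le1$, and put $w(s)=\calT^\alpha(s)w^0$. The energy $E(s)\coloneqq\norm{w(s)}^2$ is decreasing, $E(s)\le N(s)^2\le N(0)^2$, and $\norm{\calA w(s)}\le1$.

The components $w_j(s,x)$ are continuous and solve $\partial_sw_j+\partial_xw_j=0$. So, with $y(s)\coloneqq w_1(s,0)=w_2(s,0)$, we have $w_j(s,x)=y(s-x)$ for $s\ge\Lambda$. In particular, $y$ is locally $H^1$, and for $s\ge\Lambda$,
\begin{equation}\label{eq:energy}
  E(s)=\int_{s-1}^s|y|^2+\int_{s-\alpha}^s|y|^2,\qquad\int_{s-1}^s|y'|^2\le1.
\end{equation}
By \eqref{eq:bc}, $y(s-1)+y(s-\alpha)=-2y(s)$ for these $s$, and therefore
\begin{equation}\label{eq:dissipation}
\begin{split}
  -E'(s)&=|y(s-1)|^2+|y(s-\alpha)|^2-2|y(s)|^2\\
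        &=|y(s)+y(s-1)|^2+|y(s)+y(s-\alpha)|^2.
\end{split}
\end{equation}
Fix $t\ge2\Lambda$. Covering $[t,5t]$ by at most $5t$ intervals $[t+k-1,t+k]$ with $k\in\N$, we get from \eqref{eq:energy} that
\begin{equation}\label{eq:cover}
  \int_t^{5t}|y|^2\le5tE(t),\qquad\int_t^{5t}|y'|^2\le5t.
\end{equation}

Let $\chi\colon\R\to[0,1]$ equal $1$ on $[2t,3t]$, vanish outside $[t,4t]$, and have Lipschitz constant $1/t$. We estimate the terms in Lemma~\ref{lem:nash} for $f\coloneqq\chi y$, extended by zero. For $\ell\in\{1,\alpha\}$, the sum $f(s)+f(s-\ell)$ vanishes unless $s\in[t,5t]$, where it equals
\[
  \chi(s-\ell)\big(y(s)+y(s-\ell)\big)+\big(\chi(s)-\chi(s-\ell)\big)y(s).
\]
Thus \eqref{eq:dissipation} and \eqref{eq:cover} give
\[
  \norm{f+f(\cdot-\ell)}_2^2\le2E(t)+10\Lambda^2E(t)/t\lesssim E(t).
\]
From $f'=\chi y'+\chi'y$ and \eqref{eq:cover} we obtain $\norm{f'}_2^2\le10t+10E(t)/t\lesssim t$. Finally, by \eqref{eq:energy} and Fubini's theorem,
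\[
  \frac t2E(4t)\le\int_{5t/2}^{3t}E(s)\dx s\le(1+\alpha)\int_{2t}^{3t}|y|^2\le(1+\alpha)\norm f_2^2.
\]
Lemma~\ref{lem:nash} now yields $tE(4t)\lesssim Q^2g(Q)^2N(t)^2+tQ^{-2}$. Divide by $t$, take square roots, and take the supremum over $w^0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For $k\ge0$ put $t_k\coloneqq\big(K2^kg(2^k)\big)^2$, where $K\ge\max\{1,8C\}$ is so large that $t_0\ge2\Lambda$. Apply Lemma~\ref{lem:step} with $Q=2^{k+1}$ and $t=t_{k+1}/4$. Since $t\ge t_k$ and $Qg(Q)/\sqrt t=2/K$, we get
\[
  2^{k+1}N(t_{k+1})\le\tfrac12\cdot2^kN(t_k)+C.
\]
Hence the sequence $2^kN(t_k)$ is bounded.

Now let $t\ge s^2g(s)^2$. If $s\ge K$, choose $k$ with $K2^k\le s<K2^{k+1}$. Then $t\ge t_k$, so $N(t)\le N(t_k)\lesssim2^{-k}\lesssim1/s$. If $1\le s<K$, then $N(t)\le N(0)\le KN(0)/s$.
\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

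We use the familiar principle that approximate eigenvectors decay slowly (cf.\ \cite{BD}), at the frequency chosen in the proof of \cite[Theorem~4.1]{ASVW}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Put $\theta\coloneqq\pi(p-q\alpha)/(1+\alpha)$ and $\omega\coloneqq\pi q+\theta$, so that $\alpha\omega=\pi p-\theta$. By assumption, $\theta^2\le10|q\alpha-p|^2\le\sqrt\alpha/(2t)$. In particular, $|\omega|\lesssim q$. As $p$ and $q$ are odd,
\[
  D\coloneqq2+\e^{-\ii\omega}+\e^{-\ii\alpha\omega}=2-2\cos\theta\in[0,\theta^2].
\]
Define
\[
  w_1(x)\coloneqq\e^{-\ii\omega x}-Dx\,\e^{-\ii\omega(x-1)},\qquad
  w_2(x)\coloneqq\e^{-\ii\omega x}.
\]
Then $w_1(0)=w_2(0)=1$ and $w_1(1)+w_2(\alpha)=-2$, so $w\in\dom\calA$. Since $\norm w\ge\norm{w_2}_2=\sqrt\alpha$, we have
\[
  \norm{(\ii\omega+\calA)w}=D\le\frac{\norm w}{2t}.
\]
The derivative of $s\mapsto\e^{-\ii\omega s}\calT^\alpha(s)w$ thus has norm at most $\norm w/(2t)$, which gives $\norm{\calT^\alpha(t)w}\ge\norm w/2$. Also $\norm{\calA w}\le(|\omega|+1)\norm w\lesssim q\norm w$. Therefore
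\[
  N(t)\ge\frac{\norm{\calT^\alpha(t)w}}{\norm{\calA w}}\gtrsim\frac1q.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:arith}}\label{sec:arith}

Prescribing the order of approximation through the partial quotients is a classical device, used for instance by Jarn\'ik \cite{Jarnik}. As in \cite[Lemma~6.1]{ASVW}, we take them even to control the parities. The difference is that we work with the minorant $s^2g(s)^2$ of $\gamma$, and place large partial quotients only near points where the two functions are comparable.

\begin{proof}[Proof of Proposition~\ref{prop:arith}]
(a) As $p_n$ and $q_n$ are coprime, the numbers $qp_n/q_n$ with $q=1,3,\dots,2q_n-1$ form $q_n$ equally spaced points of $\R/2\Z$. One of them therefore lies within $1/q_n$ of an odd integer $p$. For this pair, \eqref{eq:cf-error} gives
\[
  |q\alpha-p|\le\frac q{q_n}|q_n\alpha-p_n|+\frac1{q_n}\le\frac3{q_n}.
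\]

(b) The function $g$ is increasing by definition. It is positive because $\sqrt{\gamma(r)}/r$ tends to infinity and is at least $\sqrt{\gamma(1)}/r$ for $r\ge1$. For each $r\ge1$ there is $s\ge r$ with $\sqrt{\gamma(s)}/s\le2g(r)\le2g(s)$. Hence the set
\[
  S\coloneqq\big\{s\ge1:\sqrt{\gamma(s)}\le2s\,g(s)\big\}
\]
is unbounded. We define $\alpha=[1;a_1,a_2,\dots]$ recursively. Call an index $n\ge0$ \emph{marked} if it is even and $[q_n/9,q_n]$ meets $S$, and set
\[
  a_{n+1}\coloneqq
  \begin{cases}
    10\lceil g(q_n)\rceil&\text{if $n$ is marked},\\
    2&\text{otherwise}.
  \end{cases}
\]
Since $g\ge g(1)>0$, we have $q_{n+1}\le(a_{n+1}+1)q_n\lesssim q_ng(q_n)$ for all $n$. For $q_n\le q<q_{n+1}$ and $p\in\Z$, it follows from \eqref{eq:cf-error} and \eqref{eq:cf-best} that
\[
  |q\alpha-p|>\frac1{2q_{n+1}}\gtrsim\frac1{q\,g(q)}.
\]
This proves \eqref{eq:dio}.

Infinitely many indices are marked. Otherwise $q_{n+1}\le3q_n$ for all large $n$, and the intervals $[q_n/9,q_n]$ with $n$ large and even would cover a half-line without meeting $S$.

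Let $n$ be marked and $s\in S\cap[q_n/9,q_n]$. Because $p_0=q_0=1$ and $a_1,a_2,\dots$ are even, the recurrence \eqref{eq:cf-rec} shows that $p_n$ and $q_n$ are odd. Furthermore, $q_n\le9s$ and
\[
  |q_n\alpha-p_n|^{-1}>q_{n+1}\ge10\,q_ng(q_n)\ge10\,s\,g(s)\ge5\sqrt{\gamma(s)}.
\]
So $(p,q)=(p_n,q_n)$ has the required properties, and $s\ge q_n/9$ can be made arbitrarily large.
\end{proof}

\section{Conclusion}

The decay rates of the universal example follow from two estimates on the semigroup itself: the recursive inequality of Lemma~\ref{lem:step} and the lower bound of Proposition~\ref{prop:lower}. The recursion can be solved without loss for functions $s^2g(s)^2$ with $g$ increasing. Every increasing $\gamma$ with $\gamma(s)/s^2\to\infty$ has a minorant of this form that is comparable to it along a sequence. For this reason the upper and lower rates match, in the sense of the upper limit, with no regularity assumption on $\gamma$.

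\appendix

\section{Background on continued fractions}\label{app:cf}

The following classical facts can be found in \cite[Chapter~6]{Baker}. The expansion $\alpha=[a_0;a_1,a_2,\dots]$ is a bijection between the irrational numbers and the integer sequences with $a_n\ge1$ for $n\ge1$. The convergents $p_n/q_n$ are determined by $(p_{-1},q_{-1})=(1,0)$, $(p_0,q_0)=(a_0,1)$ and
\begin{equation}\label{eq:cf-rec}
  p_{n+1}=a_{n+1}p_n+p_{n-1},\qquad q_{n+1}=a_{n+1}q_n+q_{n-1}\qquad(n\ge0).
\end{equation}
In particular, $1=q_0\le q_1<q_2<\cdots$. For every $n\ge0$, the integers $p_n$ and $q_n$ are coprime, and
\begin{equation}\label{eq:cf-error}
  \frac1{2q_{n+1}}<|q_n\alpha-p_n|<\frac1{q_{n+1}}.
\end{equation}
The convergents are also best approximations: for all integers $p,q$ with $1\le q<q_{n+1}$,
\begin{equation}\label{eq:cf-best}
  |q\alpha-p|\ge|q_n\alpha-p_n|.
\end{equation}

\end{document}
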